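\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tN}{\widetilde{N}}

\begin{document}

\title[The shell at zero angular momentum]{The shell at zero angular momentum,\\ one blow-up at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{symplectic reduction, moment map, angular momentum, rational singularities, Koszul complex}
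\subjclass[2020]{Primary 53D20, 14B05; Secondary 13A50, 14M10}

\begin{abstract}
We give an elementary proof of the theorem of Cape, Herbig, and Seaton that the zero fibre of
the angular momentum of $k$ particles in $\R^n$ has rational singularities when $n\leq k$.
The proof is an induction with one blow-up in each step, and the only vanishing theorem it uses
is the one for line bundles on projective space. It covers $n=k+1$ as well, and it shows at the
same time that the components of the moment map generate a real prime complete intersection
ideal. We also give short proofs of their description of the relations of the symplectic
quotient and of their orbifold criterion.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:Intro}

This note concerns the singularities of the set of states of $k$ particles in $\R^n$ whose total
angular momentum vanishes. This set is called the \emph{shell}. Cape, Herbig, and Seaton proved
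that its Zariski closure has rational singularities when $n\leq k$ \cite[Theorem 5.1]{CHS}.
Their proof first obtains from the theory of large representations that the shell is a normal
complete intersection. It then localizes to pass from $(k,n)$ to $(k-1,n-1)$, and treats the
origin with the criterion of Flenner and Watanabe.

Several other proofs are known. The complexified shell is the null cone of the symplectic group
acting on $n$ vectors, which is irreducible and normal by Kraft and Schwarz \cite{KS}. It is the
image of a homogeneous vector bundle, so the collapsing method of Kempf \cite{Kempf} applies; see
L\H{o}rincz \cite{Lorincz}. Kim \cite{Kim} degenerates it to a toric variety by standard monomial
theory. Pandey, Tarasova, and Walther \cite{PTW} prove that it is $F$-regular, using a specially
constructed monomial order and Glassbrenner's criterion, and obtain rational singularities from
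Smith's theorem. Herbig, Schwarz, and Seaton \cite{HSS} treat a large class of moment maps with
Musta\c{t}\u{a}'s theorem on jet schemes. These works prove more than the theorem above, but each
rests on a substantial general theory.

In Section \ref{sec:RatSing}, we prove the theorem from the definition of rational singularities.
We regard a state as an $n\times 2k$ matrix and blow up the locus where the first row is zero.
This turns the shell for $(k,n)$ into a space that is locally the product of an affine space and
the shell for $(k-1,n-1)$. The cohomology of that space is read off from a Koszul complex whose
terms are sums of line bundles coming from $\PP^{2k-1}$. Nothing about the shell is needed in
advance: the same step shows that it is reduced, irreducible, normal, and a complete
intersection. Besides the definition, the proof uses only the two textbook facts (P) and (K)
recalled in Section \ref{sec:Setup}.

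The two ingredients have precedents. The passage to $(k-1,n-1)$ appears, as a localization, in
\cite[Section 5]{CHS} and \cite[Section 3.2]{PTW}. Taking cohomology of a Koszul complex on an
incidence variety is the geometric technique of Kempf, Lascoux, and Weyman
\cite[Chapter 5]{Weyman}. Kapon \cite{Kapon} blows up all the vectors at once and applies Kodaira
vanishing in the related situation where orthogonality is imposed along the edges of a forest.
Our contribution is the observation that if only one vector is blown up at a time, the Koszul
complex is so simple that no further theory is required.

The last two sections are not used in this proof. They give short arguments for the other two
principal results of \cite{CHS}. In Section \ref{sec:Q}, we determine the relations of the
symplectic quotient, in the sharp form suggested after \cite[Theorem 3.7]{CHS}. In Section
\ref{sec:Orbifold}, we recover the orbifold criterion \cite[Theorem 4.3]{CHS} by looking only at
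functions of degree two.


\section{Setup and notation}
\label{sec:Setup}

Let $\K$ be $\R$ or $\C$, and let $k\geq 0$ and $n\geq 1$. Equip $W=W_k=\K^{2k}$ with the
symplectic form
\[
    \omega(u,w)=\sum_{\ell=1}^k \big(u_{2\ell-1}w_{2\ell}-u_{2\ell}w_{2\ell-1}\big).
\]
The phase space $V$ is the space of $n\times 2k$ matrices $y$ over $\K$. The columns
$y_{2\ell-1}$ and $y_{2\ell}$ are the position and momentum of the $\ell$th particle. We write
$v_1,\ldots,v_n\in W$ for the rows, so that $V=W^n$. The angular momentum
$J=\sum_{\ell} y_{2\ell-1}\wedge y_{2\ell}$ has components
\[
    J_{\alpha,\beta}=\omega(v_\alpha,v_\beta),\qquad 1\leq\alpha<\beta\leq n.
\]
Let $\cJ\subset\K[V]$ be the ideal they generate, and let $N=N_{k,n}$ be the scheme
$\Spec \K[V]/\cJ$. For $\K=\R$, the set of real points of $N$ is the shell $Z=Z_{k,n}$.

An integral scheme $X$ of finite type over $\K$ has \emph{rational singularities} if it is normal
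and $R^ig_\ast\cO_Y=0$ for $i>0$ for one, equivalently every, resolution $g\colon Y\to X$; see
\cite[Section 5.1]{KM}. This is a local condition, and it is preserved by taking the product with
an affine space. We will use the following two facts.

\begin{itemize}
\item[(P)] Let $r\geq 1$. Then $H^i(\PP^r,\cO(m))=0$ for $i>0$ and $m\geq -r$. The space
$H^0(\PP^r,\cO(m))$ consists of the forms of degree $m$, and is zero for $m<0$
\cite[III.5.1]{Hartshorne}.
\item[(K)] If $c$ polynomials define a subscheme of codimension $c$ in an affine space, then
their Koszul complex is a resolution of its structure sheaf
\cite[II.8.21A and III.7.10A]{Hartshorne}.
\end{itemize}

The remaining notation is needed only in Sections \ref{sec:Q} and \ref{sec:Orbifold}, where
$\K=\R$ and $k\geq 1$. The group $\OO_n$ acts on $V$ by left multiplication, and the symplectic
quotients are $M_0=M_{0,k,n}=Z/\OO_n$ and $M_0^{\SO}=Z/\SO_n$. Their graded Poisson algebras of
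regular functions, $\R[M_0]$ and $\R[M_0^{\SO}]$, consist of the restrictions to $Z$ of invariant
polynomials. A \emph{graded regular symplectomorphism} is a homeomorphism whose pullback is an
isomorphism of such graded Poisson algebras. A \emph{linear symplectic orbifold} is the quotient
$U/H$ of a Hermitian vector space by a finite unitary group, with regular functions $\R[U]^H$.

By the fundamental theorems of invariant theory \cite[Chapter II]{Weyl}, the $\OO_n$-invariants
of any number of vectors $y_i\in\R^n$ are generated by the entries
$x_{i,j}=\langle y_i,y_j\rangle$ of the Gram matrix. The relations among these are generated by
the minors of size $n+1$. For $\SO_n$, the determinants of $n$ of the vectors are additional
generators.


\section{Rational singularities}
\label{sec:RatSing}

Our main result is the following.

\begin{theorem}
\label{thrm:Main}
Let $1\leq n\leq k+1$. Then $N_{k,n}$ is an integral complete intersection of codimension
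$\binom n2$ in $V$, it has rational singularities, and its $\K$-points are Zariski dense.
\end{theorem}

For $\K=\R$, the theorem implies that $\cJ$ is the vanishing ideal of $Z_{k,n}$. Thus $N_{k,n}$
is the Zariski closure of $Z_{k,n}$, and the cases $n\leq k$ give \cite[Theorem 5.1]{CHS}.

Suppose $n\geq 2$ and $k\geq 1$. Let $\PP\cong\PP^{2k-1}$ be the space of lines $L\subset W$, and
let
\[
    B=\{(L,v_1,\ldots,v_n)\in\PP\times V \mid v_1\in L\}.
\]
The projection $\pi\colon B\to V$ is the blow-up of the subspace $v_1=0$. It is proper, and it is
an isomorphism off the divisor $E=\{v_1=0\}\subset B$. Let $\tN\subset B$ be the subscheme defined
by the $\binom n2$ equations
\begin{equation}
\label{eq:Tilde}
    \omega(L,v_\beta)=0\quad(2\leq\beta\leq n),
    \qquad
    J_{\alpha,\beta}=0\quad(2\leq\alpha<\beta\leq n).
\end{equation}

For a standard basis vector $f$ of $W$, let $B_f\subset B$ be the open set where
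$\omega(L,f)\neq 0$. These sets cover $B$. On $B_f$, the line $L$ has a unique generator $e$ with
$\omega(e,f)=1$, and $v_1=te$ for a scalar $t$. Hence $B_f$ is an affine space with coordinates
$e\in\A^{2k-1}$, $t$, and $v_2,\ldots,v_n$. In this chart, $E$ is given by $t=0$, the first group
of equations in \eqref{eq:Tilde} reads $\omega(e,v_\beta)=0$, and
\begin{equation}
\label{eq:Divide}
    J_{1,\beta}=t\,\omega(e,v_\beta).
\end{equation}

\begin{lemma}
\label{lem:Charts}
For each $f$, we have $\tN\cap B_f\cong N_{k-1,n-1}\times\A^{2k+n-1}$.
\end{lemma}

\begin{proof}
Let $W'\cong W_{k-1}$ be the coordinate subspace of the $k-1$ particles to which $f$ does not
belong. Then $f^\perp=\K f\oplus W'$ and $\omega(e,f)=1$, so we may write
\[
    v_\beta=a_\beta e+b_\beta f+w_\beta,\qquad w_\beta\in W',\quad 2\leq\beta\leq n.
\]
This is an invertible polynomial change of coordinates on $B_f$, as $a_\beta=\omega(v_\beta,f)$.
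In the new coordinates,
\begin{align*}
    \omega(e,v_\beta)&=b_\beta+\omega(e,w_\beta),\\
    J_{\alpha,\beta}&=\omega(w_\alpha,w_\beta)
        +a_\alpha\,\omega(e,v_\beta)-a_\beta\,\omega(e,v_\alpha).
\end{align*}
The equations $\omega(e,v_\beta)=0$ therefore eliminate the $b_\beta$, and the other equations
become $\omega(w_\alpha,w_\beta)=0$. These define $N_{k-1,n-1}$. The coordinates $e$, $t$, and
$a_2,\ldots,a_n$ remain free.
\end{proof}

\begin{lemma}
\label{lem:Cohomology}
Suppose that $n\leq 2k$ and that $\tN$ has codimension $\binom n2$ in $B$. Then
\[
    H^0(\tN,\cO_{\tN})=\K[V]/\cJ
    \qquad\text{and}\qquad
    H^i(\tN,\cO_{\tN})=0\quad\text{for }i>0.
\]
\end{lemma}

\begin{proof}
Let $\cO_B(jE)$ be the sheaf of rational functions with a pole of order at most $j$ along $E$ and
no other poles. The projection $\rho\colon B\to\PP$ is affine, and expanding in powers of $t$
gives
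\[
    \rho_\ast\cO_B(jE)=\bigoplus_{m\geq -j}\cO_{\PP}(m)\otimes\K[v_2,\ldots,v_n].
\]
By (P), it follows that
\begin{equation}
\label{eq:Acyclic}
    H^0(B,\cO_B(jE))=\K[V],\qquad H^i(B,\cO_B(jE))=0
    \qquad(i>0,\ \ 0\leq j\leq 2k-1).
\end{equation}

For a set $I$ of pairs $(\alpha,\beta)$ with $1\leq\alpha<\beta\leq n$, let $j(I)$ be the number
of pairs in $I$ with $\alpha=1$. Consider the Koszul complex of the $J_{\alpha,\beta}$, with poles
allowed as follows:
\[
    \cK_s=\bigoplus_{|I|=s}\cO_B\big(j(I)E\big)\,\varepsilon_I,
    \qquad
    \partial\varepsilon_I=\sum_{(\alpha,\beta)\in I}\pm J_{\alpha,\beta}\,
        \varepsilon_{I\smallsetminus\{(\alpha,\beta)\}}.
\]
By \eqref{eq:Divide}, the differential is well defined, and in the basis
$t^{-j(I)}\varepsilon_I$ over $B_f$ this is the ordinary Koszul complex of the equations
\eqref{eq:Tilde}. So (K) gives an exact sequence
\[
    0\to\cK_{\binom n2}\to\cdots\to\cK_1\to\cK_0\to\cO_{\tN}\to 0.
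\]

Since $j(I)\leq n-1\leq 2k-1$, no $\cK_s$ has higher cohomology, by \eqref{eq:Acyclic}. Break the
sequence into short exact sequences and work from the left. We find that $\cO_{\tN}$ has no
higher cohomology and that the sequence of global sections is exact. Again by
\eqref{eq:Acyclic}, that sequence ends with
\[
    \bigoplus_{\alpha<\beta}\K[V]\xrightarrow{\ (J_{\alpha,\beta})\ }\K[V]
    \longrightarrow H^0(\tN,\cO_{\tN})\longrightarrow 0.
    \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:Main}]
We use induction on $n$. For $n=1$ we have $N=V$. Let $2\leq n\leq k+1$, so that $k\geq 1$,
$n\leq 2k$, and the theorem holds for $N_{k-1,n-1}$.

The charts of Lemma \ref{lem:Charts} all contain the point with $L=\K(1,\ldots,1)$ and
$v_1=\cdots=v_n=0$. By the inductive hypothesis, $\tN$ is therefore integral, with rational
singularities and dense $\K$-points. Its codimension in $B$ is
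$(n-1)+\binom{n-1}2=\binom n2$.

By Lemma \ref{lem:Cohomology}, $\K[V]/\cJ$ is the ring of global functions on the normal integral
scheme $\tN$. Hence $N$ is normal and integral. By \eqref{eq:Divide}, $\pi$ restricts to a proper
map $\tN\to N$ that is an isomorphism over the nonempty open set $v_1\neq 0$. So $N$ has
codimension $\binom n2$, which is the number of its equations, and its $\K$-points are dense.

Finally, let $g\colon Y\to\tN$ be a resolution. As $\tN$ has rational singularities, the Leray
spectral sequence and Lemma \ref{lem:Cohomology} give
$H^i(Y,\cO_Y)=H^i(\tN,\cO_{\tN})=0$ for $i>0$. Since $N$ is affine, this says that the resolution
$\pi\circ g\colon Y\to N$ satisfies $R^i(\pi\circ g)_\ast\cO_Y=0$ for $i>0$.
\end{proof}

Being a complete intersection, $N_{k,n}$ is also Cohen--Macaulay. The range $n\leq k+1$ is the
whole range in which it is a complete intersection; see \cite[Section 3.1]{PTW}. For larger $n$
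its singularities are still rational \cite{Lorincz,PTW}, but our argument does not address those
cases.


\section{The on-shell relations}
\label{sec:Q}

Let $X=(x_{i,j})$ be a symmetric $2k\times 2k$ matrix of variables. Substituting the Gram matrix
of the columns of $y$ gives a surjection $\R[X]\to\R[M_0]$, whose kernel we denote by
$\mathcal{R}_n$. Let $\cQ\subset\R[X]$ be the ideal generated by
\[
    Q_{i,j}=\sum_{\ell=1}^k\big(x_{i,2\ell-1}x_{j,2\ell}-x_{i,2\ell}x_{j,2\ell-1}\big),
    \qquad 1\leq i<j\leq 2k.
\]
As a function on $V$, we have $Q_{i,j}=\langle y_i\wedge y_j,J\rangle$, so
$\cQ\subset\mathcal{R}_n$.

\begin{theorem}
\label{thrm:Relations}
The ideal $\cQ$ contains the minors of $X$ of size $k+1$. If $n\geq k$, then
$\mathcal{R}_n=\cQ$. If $n<k$, then $\mathcal{R}_n$ is generated by $\cQ$ and the minors of size
$n+1$.
\end{theorem}

This contains \cite[Theorem 3.7]{CHS} and shows that no real radical has to be taken there. The
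proof combines the standard argument for the linear Lefschetz theorem with Hilbert's averaging
argument.

\begin{proof}
Let $T$ be multiplication by $\theta=\sum_\ell e_{2\ell-1}\wedge e_{2\ell}$ on
$\bigwedge\R^{2k}$, and let $T^\ast$ be its adjoint. Checking on basis monomials, where each
particle contributes its number of indices minus one, gives $TT^\ast-T^\ast T=m-k$ in degree $m$.
So $TT^\ast$ is positive definite in degree $k+1$, and every element of that degree is divisible
by $\theta$. Now replace each $e_i$ by the $i$th column of $X$. The coefficients of $\theta$
become the $Q_{i,j}$, and those of the basis monomials of degree $k+1$ become the minors of size
$k+1$. This proves the first claim.

Let $n\leq k$, and let $F$ be an invariant vanishing on $Z$. By Theorem \ref{thrm:Main}, we have
$F=\langle h,J\rangle$ for a polynomial map $h\colon V\to\bigwedge^2\R^n$. After averaging over
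$\OO_n$, we may assume that $h$ is equivariant. Then $\langle h(y),a\wedge b\rangle$ is an
invariant of $2k+2$ vectors that is bilinear in $a$ and $b$, so it has the form
\[
    c\,\langle a,b\rangle+\sum_{i,j}c_{i,j}\langle y_i,a\rangle\langle y_j,b\rangle
\]
with $c,c_{i,j}\in\R[V]^{\OO_n}$. Antisymmetrizing in $a$ and $b$ gives
$2h=\sum c_{i,j}\,y_i\wedge y_j$, and hence $2F=\sum_{i<j}(c_{i,j}-c_{j,i})Q_{i,j}$. Thus
$\mathcal{R}_n$ is generated by $\cQ$ and the minors of size $n+1$. In particular,
$\mathcal{R}_k=\cQ$.

For $n>k$, adding zero rows embeds $Z_{k,k}$ in $Z_{k,n}$ and preserves Gram matrices. Hence
$\cQ\subset\mathcal{R}_n\subset\mathcal{R}_k=\cQ$.
\end{proof}

\begin{corollary}
\label{cor:Stable}
If $n>k$, then $M_{0,k,n}^{\SO}=M_{0,k,n}$, and this space is graded regularly symplectomorphic
to $M_{0,k,k}$. For all $k$ and $n$, the spectra of $\R[M_0]$ and $\R[M_0^{\SO}]$ have rational
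singularities.
\end{corollary}

\begin{proof}
The rows of a point of $Z$ span an isotropic subspace, so the point has rank at most $k$. If
$n>k$, it is therefore fixed by a reflection, its $n\times n$ minors vanish, and its orbit meets
$Z_{k,k}$. So $M_{0,k,n}^{\SO}$, $M_{0,k,n}$, and $M_{0,k,k}$ are all identified with the same set
of Gram matrices, with the same regular functions. The brackets of the $x_{i,j}$ do not depend on
$n$, which proves the first statement.

For the second, we may now assume $n\leq k$. Averaging shows that both algebras are direct
summands of $\R[V]/\cJ$. By Boutot's theorem \cite{Boutot}, a direct summand of a finitely
generated algebra with rational singularities in characteristic zero again has rational
singularities.
\end{proof}


\section{The orbifold criterion}
\label{sec:Orbifold}

The proof of the following result in \cite{CHS} uses general obstruction theorems, a Hilbert
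series found by computer, and a study of a stratum of codimension two. It is enough to compare
the Lie algebras of quadratic functions.

\begin{theorem}[{\cite[Theorem 4.3]{CHS}}]
\label{thrm:Orbifold}
Let $G$ be $\OO_n$ or $\SO_n$. There is a graded regular symplectomorphism from $M=Z_{k,n}/G$ to
a linear symplectic orbifold exactly when $k=1$ or $n=1$.
\end{theorem}

\begin{proof}
If $n=1$, then $Z=V$ and $G$ is finite. The case $k=1$ reduces to this by Corollary
\ref{cor:Stable}. Now let $k,n\geq 2$, and suppose that $M$ is graded regularly symplectomorphic
to $U/H$. Let $\mathfrak{a}$ be the Lie algebra of regular functions of degree two, identified on
the two sides. Recall that the invariant quadratic forms on a symplectic representation form the
centralizer of the group in the symplectic Lie algebra.

A Gram matrix determines an $\OO_n$-orbit. So the common level sets of $\mathfrak{a}$ are finite
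in $M$, and hence in $U$. The eigenspaces of an $H$-invariant quadratic form are $H$-stable, so
such a form is constant on the unit sphere of each irreducible real submodule of $U$. These
spheres must then be finite, and the submodules are lines. Thus $U$ is the orthogonal sum of the
eigenspaces $U_\chi$ of characters $\chi\colon H\to\{\pm1\}$. These are complex subspaces, and
\begin{equation}
\label{eq:Sum}
    \mathfrak{a}\cong\bigoplus_\chi\mathfrak{sp}(U_\chi).
\end{equation}

On the other hand, $\mathfrak{a}\otimes\C$ is a quotient of the centralizer $\mathfrak{c}$ of $G$
in $\mathfrak{sp}(\C^n\otimes\C^{2k})$. It is nonzero, as $x_{1,1}$ does not vanish identically
on $Z$.

If $G\neq\SO_2$, then $\C^n$ is irreducible, and $\mathfrak{c}=\mathfrak{sp}_{2k}(\C)$ is simple.
So \eqref{eq:Sum} has one summand, and $\dim M=\dim_\R U=2k$. However, the hypersurface $Z_{k,2}$
has dimension $4k-1$ and maps to $M$ with fibres contained in $\OO_2$-orbits. Hence
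$\dim M\geq 4k-2>2k$, a contradiction.

If $G=\SO_2$, then $\C^2$ is the sum of two distinct dual characters, and
$\mathfrak{c}=\mathfrak{gl}_{2k}(\C)$. Its centre is spanned by $J_{1,2}$, which vanishes on $Z$.
So $\mathfrak{a}\otimes\C\cong\mathfrak{sl}_{2k}(\C)$. For $k\geq 2$, this simple Lie algebra is
not symplectic, which contradicts \eqref{eq:Sum}.
\end{proof}


\end{document}
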